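\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\PH}{\mathit{PH}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}

\begin{document}
\title[Persistent Homology Sums of Random Rips Complexes]{Weighted Persistent Homology Sums\\ of Random Vietoris--Rips Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much topological noise can the Vietoris--Rips filtration of a random sample from a compact $m$-dimensional submanifold of Euclidean space contain? We prove that in each degree $i\geq 2$ the expected number of classes that persist from scale $r$ to scale $r+\epsilon$ is at most
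\[C\,\epsilon^{-mi/2}\log^C(1/\epsilon),\]
uniformly in $r$ and in the sample size. This is essentially the square root of the bound given by earlier methods, and the exponent is sharp for all $m\geq2$ and $2\leq i\leq m+1.$

It follows that in this range the largest persistent homology dimension of a smooth $m$-manifold lies between $mi/2$ and $mi/2+1.$ For bi-Lipschitz images of $m$-dimensional simplicial complexes we show that it is exactly $mi.$ For the \v{C}ech filtration the dimension never exceeds $m.$ We also disprove the Vietoris--Rips case of a conjecture of Adams et al.\ on total persistence.
\end{abstract}
\maketitle

\section{Introduction}

Let $x_1,x_2,\ldots$ be independent samples from a probability measure on a metric space, and put $\x_n=\{x_1,\ldots,x_n\}.$ This paper concerns the sums
\[E_\alpha^i(\x_n)=\sum_{[b,d)\in\PH_i(\x_n)}(d-b)^\alpha,\]
where $\PH_i$ is the set of intervals of $i$-dimensional persistent homology. When $i=0$ this is the $\alpha$-weight of a minimal spanning tree. Steele~\cite{steele} proved that it is asymptotic to a multiple of $n^{(m-\alpha)/m}$ for nonsingular, compactly supported measures on $\R^m$ and $0<\alpha<m.$

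For the \v{C}ech filtration, the theory in higher degrees rests on one estimate. Following~\cite{weighted}, an \textbf{$m$-space} is a bi-Lipschitz image of a compact $m$-dimensional Euclidean simplicial complex.

\begin{theorem}[Cohen-Steiner, Edelsbrunner, Harer, and Mileyko~\cite{csehm}]\label{thm_csehm}
In each degree, the \v{C}ech filtration of a subset of an $m$-space has $O(\epsilon^{-m})$ intervals longer than $\epsilon.$
\end{theorem}

Schweinhart~\cite{weighted} used this to show that the \v{C}ech sums detect the dimension $m$ in every degree $i<m,$ and that they grow at Steele's rate on spheres and balls. Arnal, Cohen-Steiner, and Divol~\cite{acd} later treated generic submanifolds. Schweinhart raised the same questions for the Vietoris--Rips (or Rips) filtration, which is the one most often computed.

Much less is known there. In degrees $0$ and $1$ a Euclidean point set has linearly many Rips intervals, which again leads to Steele's rate~\cite{box,fractal}. In all degrees, Divol and Polonik~\cite{dp} proved a law of large numbers on the cube, where the Rips complex of a dense sample has no homology at large scales. On a curved space it does, and little is known about its structure. The general tools available are to pass to an $\epsilon$-net and count simplices, as in the work of Edelsbrunner, Kahle, and Kanazawa~\cite{ekk}, and Goff's analysis of links~\cite{goff}. They replace the $\epsilon^{-m}$ of Theorem~\ref{thm_csehm} by $\epsilon^{-mi}.$ We find the correct exponent for the persistent Betti numbers.

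\subsection{Our Results}
From now on all persistent homology is that of the Rips filtration, and $N^i_\x(b,d)$ is the number of intervals of $\PH_i(\x)$ that contain $[b,d].$ Subsets of Euclidean space carry the ambient distance. Here are two special cases of the main theorem.

\begin{theorem}\label{thm_sphere}
Let $m\geq 2.$ For uniform samples from the round sphere $S^m,$
\[\sup_{n,r}\;\E\,N^{m+1}_{\x_n}(r,r+\epsilon)=\epsilon^{-m(m+1)/2+o(1)}\qquad\text{as }\epsilon\to0.\]
For uniform samples from the projective space $\R P^m=\{y\otimes y:y\in S^m\},$
\[\sup_{n,r}\;\E\,N^{2}_{\x_n}(r,r+\epsilon)=\epsilon^{-m+o(1)}.\]
\end{theorem}

\begin{Definition}\label{defn_smooth}
A subset $M$ of a Euclidean space is a \textbf{smooth $m$-space} if it is a finite union of sets $\phi([0,1]^m),$ where each $\phi$ is a $C^2$ embedding of a neighborhood of the cube. A probability measure on $M$ is \textbf{regular} if it lies between two positive multiples of the $m$-dimensional Hausdorff measure on $M.$
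\end{Definition}

The cubes may overlap. Thus compact $C^2$ submanifolds, with or without boundary, are smooth $m$-spaces, and so are pure $m$-dimensional Euclidean simplicial complexes. No genericity is assumed.

\begin{theorem}\label{thm_main}
Let $i\geq 2.$
\begin{enumerate}
\item[(a)] Let $\mu$ be a regular measure on a smooth $m$-space $M.$ There is a constant $C$ so that for all $n,$ all $r\geq 0,$ and all $0<\epsilon<1/4,$
\[\E\,N^i_{\x_n}(r,r+\epsilon)\leq C\,\epsilon^{-mi/2}\log^C(1/\epsilon).\]
Moreover, $N^i_\x(r,r+\epsilon)\leq C\epsilon^{-m(i+1)/2}$ for every finite $\x\subset M.$
\item[(b)] If $m\geq2$ and $i\leq m+1,$ there is a closed $m$-dimensional submanifold of a Euclidean space whose uniform measure has the following property. For each $\beta>0$ there are $\theta,\gamma>0$ and scales $r_n$ so that, with $\epsilon_n=\theta n^{-2/(m+i-1)},$
\[\mathbb{P}\left(N^i_{\x_n}(r_n,r_n+\epsilon_n)\geq\gamma\,\epsilon_n^{-mi/2}\right)\geq 1-\beta\]
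for all large $n.$ One may take $S^m$ if $i=m+1,$ $\R P^m$ if $i=2,$ and a disjoint union of round spheres in general.
\end{enumerate}
\end{theorem}

On the event in (b), $E_\alpha^i(\x_n)$ is at least a constant multiple of
\begin{equation}\label{eqn_rate}
n^{\frac{mi-2\alpha}{m+i-1}}.
\end{equation}
This exponent exceeds $(m-\alpha)/m$ for every $0<\alpha<m,$ so Steele's rate fails on these manifolds.

Without smoothness, the exponent $mi$ cannot be improved.

\begin{theorem}\label{thm_lipschitz}
Let $i\geq2.$ For $n$-point subsets $\x$ of an $m$-space, $E_\alpha^i(\x)=O(n^{i-\alpha/m})$ if $0<\alpha<mi,$ and $E_\alpha^i(\x)=O(1)$ if $\alpha>mi.$ There is an $m$-space, bi-Lipschitz to a disjoint union of cubes, on which samples from the normalized Lebesgue measure satisfy
\[\E\,E_\alpha^i(\x_n)=n^{i-\alpha/m-o(1)}\qquad\text{for all }0<\alpha<mi.\]
\end{theorem}

Adams et al.~\cite[Conjecture 4.3]{adams} conjectured that $E_1^i(\x_n)$ is asymptotic to a multiple of $n^{(D-1)/D}$ whenever $i<D$ and $\mu$ is a compactly supported measure on $\R^D$ with nonzero absolutely continuous part. Their framework allows either the Rips or the \v{C}ech filtration.

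\begin{Corollary}\label{cor_adams}
For the Rips filtration, this conjecture is false whenever $3\leq i<D,$ and when $i=2$ and $D\geq 9.$
\end{Corollary}

The upper bounds are proven in Section~\ref{sec_upper} and the lower bounds in Section~\ref{sec_lower}. Theorem~\ref{thm_main}(a) is the principal contribution. The examples adapt a construction of Gowers and Janzer~\cite{gj}, who used random points near regular simplices to build generalized Ruzsa--Szemer\'edi graphs. The role of the regular simplex in the metric topology of spheres goes back to Katz~\cite{katz}. Large Betti numbers at special scales were found for random samples from the circle by Adamaszek, Adams, and Motta~\cite{aam}.

\subsection{$\PH$-dimension}
We apply Schweinhart's notion of dimension~\cite{weighted} to the Rips filtration.

\begin{Definition}
The \textbf{$\PH_i$-dimension} of a probability measure $\mu$ is
\[\dim^i_{\PH}(\mu)=\sup\Big\{\alpha:\limsup_{n\to\infty}\E\,E_\alpha^i(\x_n)=\infty\Big\}.\]
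\end{Definition}

\begin{theorem}\label{thm_dim}
Let $i\geq2.$ Every regular measure on a smooth $m$-space satisfies
\[\dim^i_{\PH}(\mu)\leq \frac{mi}{2}+1.\]
If $m\geq2$ and $i\leq m+1,$ some such measure has $\dim^i_{\PH}(\mu)\geq mi/2.$ The largest $\PH_i$-dimension of a measure on an $m$-space is exactly $mi.$
\end{theorem}
\begin{proof}
An interval longer than $2\epsilon$ contains one of $O(1/\epsilon)$ intervals $[l\epsilon,(l+1)\epsilon].$ By Theorem~\ref{thm_main}(a), the expected number of such intervals is at most $\epsilon^{-mi/2-1-o(1)},$ uniformly in $n.$ Summing over dyadic $\epsilon$ gives the first claim. The others follow from~\eqref{eqn_rate} and Theorem~\ref{thm_lipschitz}.
\end{proof}

Two gaps remain. We expect that the term $+1$ can be removed, but we do not prove this. Also, we do not determine the best exponent in Theorem~\ref{thm_main}(a) when $i>m+1.$ Section~\ref{sec_smooth_lower} shows that it is at least $\frac{m+1}{m+2}\cdot\frac{m(i+1)}{2}$ whenever $m\geq 2$ and $m+2$ divides $i+1.$

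\subsection{Persistent Homology}
The \textbf{flag complex} of a graph has the cliques of the graph as its simplices. For a finite metric space $\x,$ the Rips complex $R_r(\x)$ is the flag complex of the graph joining points at distance at most $r.$ Homology is reduced, with coefficients in any fixed field. The number $N^i_\x(b,d)$ is the rank of $H_i(R_b(\x))\to H_i(R_d(\x)).$ We use the stability theorem~\cite{cdo}: the bottleneck distance between $\PH_i(\x)$ and $\PH_i(\mathbf y)$ is at most twice the Hausdorff distance between $\x$ and $\mathbf y.$

\subsection{Notation}
The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on the space, the measure, and $i,$ but not on $n,$ $r,$ or $\epsilon.$ The same holds for constants implicit in $O(\cdot)$ and in $a\asymp b,$ which means $ca\leq b\leq Ca.$ For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite, and $\mathrm{Id}$ is the identity.

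\section{Upper Bounds}\label{sec_upper}
The idea is to work with cubes of side $\delta\approx\sqrt\epsilon$ instead of $\epsilon.$ On a pair of such cubes, the distance is essentially an affine function of one point plus an affine function of the other. A Whitney decomposition then sorts the simplices into product sets, whose number bounds the Betti number. We count these sets with the Cauchy--Schwarz inequality and the gradient map of a convex function, and find that each vertex costs a factor of only $\delta^{-m}.$ Finally, randomness lets us remove the cost of one of the $i+1$ vertices.

\subsection{Preliminaries}
An \textbf{ordered $q$-simplex} of a simplicial complex $K$ is a tuple of $q+1$ vertices, repetitions allowed, that spans a simplex. The first lemma is a relative of the nerve theorem.

\begin{Lemma}\label{lemma_boxes}
Let $K$ be a finite simplicial complex. Suppose that for every $q$ its ordered $q$-simplices are partitioned into nonempty product sets $P=P_0\times\cdots\times P_q,$ called boxes, so that
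\begin{enumerate}
\item $P_0\cup\cdots\cup P_q$ is a simplex of $K,$ and
\item deleting the $j$th coordinate maps $P$ into a single box $d_jP.$
\end{enumerate}
Then $\dim H_q(K)$ is at most the number of boxes of ordered $q$-simplices.
\end{Lemma}
\begin{proof}
Let $\Delta(P_v)$ be the geometric simplex on $P_v.$ For each box take the piece
\[\Delta^q\times\Delta(P_0)\times\cdots\times\Delta(P_q),\]
with points $(\lambda,z_0,\ldots,z_q).$ Glue a point with barycentric coordinate $\lambda_j=0$ to the piece of $d_jP$ by forgetting $\lambda_j$ and $z_j.$ These gluings are compatible because they come from deleting coordinates. Call the resulting space $Y,$ and let $Y_q$ be the union of the pieces of index at most $q.$

The space $Y_q$ is obtained from $Y_{q-1}$ by attaching, for each box, the product of $\Delta^q$ with a convex polytope along the product of $\partial\Delta^q$ with that polytope. So $H_*(Y_q,Y_{q-1})$ is concentrated in degree $q,$ with one generator for each box. Hence $\dim H_q(Y)$ is at most the number of these boxes.

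Let $Z$ be the $\Delta$-complex of ordered simplices of $K.$ The canonical map $Z\to|K|$ is an isomorphism on homology, since ordered and oriented chains compute the same groups. It factors through $Y$: send the point $\lambda$ of the ordered simplex $(x_0,\ldots,x_q)$ to $(\lambda,x_0,\ldots,x_q),$ and send $(\lambda,z_0,\ldots,z_q)$ to $\sum_v\lambda_vz_v.$ The latter point lies in $|K|$ by (1). Thus $H_q(Y)\to H_q(K)$ is onto.
\end{proof}

The next estimate needs no transversality assumption on the functions involved.

\begin{Lemma}\label{lemma_det}
Let $f_1,\ldots,f_k$ be $C^2$ functions on $[-1,2]^m$ whose first and second derivatives are bounded by $B.$ There is a constant $C(m,k,B)$ so that for all $\eta>0,$
\[\int_{[-1,2]^m}\det\Big(\mathrm{Id}+\eta\sum_{u=1}^k\frac{\nabla f_u\nabla f_u^T}{(\eta+|f_u|)^2}\Big)\,dy\leq C(m,k,B).\]
\end{Lemma}
\begin{proof}
Choose $\chi$ with $\chi'(0)=0$ and $\chi''(t)=\eta/(\eta+|t|)^2.$ Then $|\chi'|<1.$ Put $\psi(y)=\sum_u\chi(f_u(y))+C|y|^2,$ so that
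\[\nabla^2\psi=\sum_u\chi''(f_u)\nabla f_u\nabla f_u^T+\sum_u\chi'(f_u)\nabla^2f_u+2C\,\mathrm{Id}.\]
For a large $C$ independent of $\eta,$ this dominates the matrix in the statement. In particular $\psi$ is strictly convex, so $\nabla\psi$ is injective. The integral of $\det\nabla^2\psi$ is therefore the volume of the image of $\nabla\psi,$ and that image is bounded independently of $\eta.$
\end{proof}

We also need a crude form of a classical fact about random polytopes~\cite{bl}.

\begin{Lemma}\label{lemma_hull}
Let $P\subset\R^m$ be a convex polytope with at most $B$ facets. Take $k$ independent points from a density on $P$ whose values differ by a factor of at most $B.$ The expected number of vertices of their convex hull is at most $C(m,B)\log^m(k+2).$
\end{Lemma}
\begin{proof}
Triangulate $P$ with a bounded number of simplices and condition on the number of points in each. This reduces the claim to the case of a simplex. Consider a point with barycentric coordinates $\lambda_0,\ldots,\lambda_m,$ labeled so that $\lambda_0$ is largest. In the coordinates $\lambda_1,\ldots,\lambda_m,$ the box about this point with half-widths $\lambda_j/(m+1)$ lies in the simplex. Each of its $2^m$ open orthants has probability at least $c\lambda_1\cdots\lambda_m,$ and the point is not a vertex if all are occupied. So the expected number of vertices is at most
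\[Ck\int_{[0,1]^m}(1-c\lambda_1\cdots\lambda_m)^{k-1}d\lambda\leq C\int_{[0,1]^m}\prod_{j=1}^m\frac{d\lambda_j}{\lambda_j+1/k}\leq C\log^m(k+2).\qedhere\]
\end{proof}

\subsection{Coloring the Edges}
Fix a smooth $m$-space $M,$ a finite set $\x\subset M,$ and $0<\epsilon\leq r\leq\diam M.$

Cut each cube of Definition~\ref{defn_smooth} into $\lceil C/r\rceil^m$ equal subcubes, and rescale each of these to $[0,1]^m.$ We call the resulting $O(r^{-m})$ disjoint copies of $[0,1]^m$ \textbf{blocks}. Each comes with a map $\phi$ to $M.$ If $C$ is large, $\phi$ extends to a map from $[-1,2]^m$ to the ambient space, with first and second derivatives $O(r)$ and with image of diameter at most $r.$ Two blocks are \textbf{near} if their images are within distance $r.$ The original embeddings are bi-Lipschitz, so each block is near $O(1)$ blocks, including itself.

Lift each point of $\x$ to a block. For a random sample, choose the lift uniformly among the possible ones. The lifted points are then independent, and their density varies by a bounded factor on each block.

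On each pair of near blocks, enlarged to $[-1,2]^m,$ the function
\[F(x,y)=|\phi(x)-\phi(y)|^2/r^2\]
has $C^2$ norm $O(1).$ Let $\delta$ be the largest power of $1/2$ with $\delta^2\leq c\epsilon/r,$ and set $\eta=\delta^2.$ For dyadic $\rho\leq1,$ a \textbf{$\rho$-cube} is a cell of the dyadic partition of a block into cubes of side $\rho.$ For $\delta$-cubes $Q,Q'$ in near blocks, with centers $a,a',$ define
\[\ell_{QQ'}(x)=\tfrac12\big(F(a,a')-1-B\eta\big)+\nabla_1F(a,a')\cdot(x-a),\]
where $B$ is a large constant and $\nabla_1$ is the gradient in the first variable. By Taylor's theorem, for $x\in Q$ and $y\in Q',$
\begin{equation}\label{eqn_taylor}
\ell_{QQ'}(x)+\ell_{Q'Q}(y)=F(x,y)-1-B\eta+O(\eta),
\end{equation}
with an implicit constant independent of $B.$

For $s\in\{\eta,2\eta,4\eta,\ldots\},$ let $I$ and $I'$ be the intervals of the form $[ks,(k+1)s),$ $k\in\mathbb Z,$ that contain $\ell_{QQ'}(x)$ and $\ell_{Q'Q}(y).$ Consider the condition
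\begin{equation}\label{eqn_adjacent}
\sup I+\sup I'<0.
\end{equation}
Call $x$ and $y$ \textbf{adjacent} if it holds for $s=\eta.$ Points in blocks that are not near are not adjacent. Let $K$ be the flag complex of this graph on $\x.$

If $B$ is large, \eqref{eqn_taylor} shows that $F\leq1$ implies adjacency, and that adjacency implies $F\leq1+C\eta.$ So if the constant in the definition of $\delta$ is small, then $R_r(\x)\subseteq K\subseteq R_{r+\epsilon}(\x),$ and
\begin{equation}\label{eqn_sandwich}
N^i_\x(r,r+\epsilon)\leq\dim H_i(K).
\end{equation}
Points in the same block are adjacent. Also, moving $x$ within $Q$ without increasing $\ell_{QQ'}(x)$ preserves adjacency to $y.$

The \textbf{color} of an adjacent pair $(x,y)$ is the pair $(I,I')$ for the largest $s$ satisfying~\eqref{eqn_adjacent}, and this $s$ is its \textbf{size}. By maximality,
\begin{equation}\label{eqn_two}
\sup I+\sup I'\in\{-s,-2s\}.
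\end{equation}
So the left side of~\eqref{eqn_taylor} lies in $[-4s,-s],$ and
\begin{equation}\label{eqn_size}
s\asymp\eta+|F(x,y)-1|.
\end{equation}
Every pair in $Q\times Q'$ whose two affine values lie in $I$ and $I'$ is adjacent and has this same color.

The \textbf{pattern} of a tuple of pairwise adjacent points of the blocks records the $\delta$-cube of each point and the color of each pair. The set of possible patterns does not depend on $\x.$ The tuples with a given pattern form a product of convex polytopes $P_v,$ each of which is a $\delta$-cube cut by a bounded number of slabs. Intersecting with $\x,$ we see that the patterns partition the ordered simplices of $K$ into boxes as in Lemma~\ref{lemma_boxes}.

\subsection{Counting Patterns}
For a graph $G$ on $\{1,\ldots,k\},$ the \textbf{$G$-pattern} of a $k$-tuple of pairwise adjacent points records its $\delta$-cubes and the colors of the pairs in $G.$ We now show that the colors increase the trivial bound $\delta^{-mk}$ on the number of tuples of cubes by only a constant factor. The use of Cauchy--Schwarz is in the spirit of Finner's inequality~\cite{finner}.

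\begin{Proposition}\label{prop_count}
Fix $k$ and $G,$ and prescribe the block of each of the $k$ points.
\begin{enumerate}
\item[(a)] There are $O(\delta^{-mk})$ $G$-patterns.
\item[(b)] Suppose that $j$ has no larger neighbor in $G$ and $j+1$ has no smaller one. Then there are $O(\delta^{-m(k-1)})$ $G$-patterns in which the points $j$ and $j+1$ lie in the same $\delta$-cube.
\end{enumerate}
\end{Proposition}
\begin{proof}
For $y=(y_1,\ldots,y_k)$ in the product of the enlarged blocks, put
\[A_v(y)=\mathrm{Id}+\eta\sum_{u:\,uv\in G}\frac{\nabla_1F(y_v,y_u)\nabla_1F(y_v,y_u)^T}{(\eta+|F(y_v,y_u)-1|)^2},\qquad W(y)=\prod_{v=1}^k\sqrt{\det A_v(y)}.\]
We first bound the number of $G$-patterns by $C\delta^{-mk}\int W.$

Choose a tuple $x$ realizing a given $G$-pattern, with cubes $Q_v$ and sizes $s_{uv}.$ Let $p_{vu}$ be the gradient of $\ell_{Q_vQ_u},$ and define
\[\bar A_v=\mathrm{Id}+\eta\sum_{u:\,uv\in G}\frac{p_{vu}p_{vu}^T}{s_{uv}^2},\qquad U=\prod_{v=1}^k\{x_v+h_v:h_v^T\bar A_vh_v\leq c_0^2\eta\},\]
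with $c_0$ a small constant. The volume of $U$ is $c\,\delta^{mk}\prod_v(\det\bar A_v)^{-1/2}.$

Let $y=x+h\in U.$ Then $|h_v|\leq c_0\delta$ and $|p_{vu}\cdot h_v|\leq c_0s_{uv}.$ On $U$ we have $\nabla_1F(y_v,y_u)=p_{vu}+O(\delta).$ Since $s_{uv}\geq\eta,$ it follows that $|F(y_v,y_u)-F(x_v,x_u)|\leq Cc_0s_{uv}.$ For small $c_0,$ \eqref{eqn_size} gives
\begin{equation}\label{eqn_stable}
s_{uv}\asymp\eta+|F(y_v,y_u)-1|\qquad\text{for }y\in U\text{ and }uv\in G.
\end{equation}
Hence $\bar A_v\preceq CA_v(y)$; the $O(\delta)$ error in the gradient is absorbed by the identity matrix because $\eta\delta^2/s_{uv}^2\leq1.$ Therefore $\int_UW\geq c\,\delta^{mk}.$

A given $y$ lies in $U$ for only $O(1)$ patterns. Indeed, there are $O(1)$ choices for each cube, and $O(1)$ choices for each size by~\eqref{eqn_stable}. Each interval of a color is then within $s_{uv}$ of the known value $\ell_{Q_vQ_u}(y_v),$ which leaves $O(1)$ choices. Summing over patterns gives the bound $C\delta^{-mk}\int W.$ In case (b), we may restrict the integral to $|y_j-y_{j+1}|\leq C\delta.$

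Define $A_v^-$ and $A_v^+$ like $A_v,$ but summing only over $u<v$ and $u>v,$ respectively. For positive semidefinite $S$ and $T$ we have $\det(\mathrm{Id}+S+T)\leq\det(\mathrm{Id}+S)\det(\mathrm{Id}+T).$ So by Cauchy--Schwarz,
\[\int W\leq\Big(\int\prod_v\det A_v^-\Big)^{1/2}\Big(\int\prod_v\det A_v^+\Big)^{1/2}.\]
The matrix $A_v^-$ depends only on $y_1,\ldots,y_v.$ Integrate the first product in the order $y_k,y_{k-1},\ldots,y_1.$ Each step contributes a bounded factor, by Lemma~\ref{lemma_det} with $f_u=F(\cdot,y_u)-1.$ Integrate the second product in the opposite order. This proves (a).

In case (b), $A^-_{j+1}=A^+_j=\mathrm{Id}.$ So the integration over $y_{j+1}$ in the first product contributes $O(\delta^m),$ as does the integration over $y_j$ in the second. Thus $\int W=O(\delta^m).$
\end{proof}

There are $O(r^{-m})$ tuples of $i+1$ pairwise near blocks. So Lemma~\ref{lemma_boxes} and Proposition~\ref{prop_count}(a) give, for every $\x,$
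\begin{equation}\label{eqn_deterministic}
\dim H_i(K)\leq Cr^{-m}\delta^{-m(i+1)}.
\end{equation}

\subsection{The Upper Bound}
It remains to save a factor of $\delta^{-m}.$ For $\rho\in\{\delta,2\delta,\ldots,1\},$ let $L_\rho$ be the subcomplex of simplices of $K$ whose vertices lie in at most $i$ different $\rho$-cubes. Put $L_2=K.$ These complexes increase with $\rho,$ so
\begin{equation}\label{eqn_filtration}
\dim H_i(K)\leq\dim H_i(L_\delta)+\sum_{\delta\leq\rho\leq1}\dim H_i(L_{2\rho},L_\rho).
\end{equation}

\begin{Lemma}\label{lemma_repeated}
For every $\x,$ $\dim H_i(L_\delta)\leq Cr^{-m}\delta^{-mi}\log^{i-1}(2/\delta).$
\end{Lemma}
\begin{proof}
Membership in $L_\delta$ depends only on the $\delta$-cubes of the vertices, so Lemma~\ref{lemma_boxes} applies to $L_\delta.$ We must count the patterns of $(i+1)$-tuples with two entries $x,x'$ in the same $\delta$-cube $Q.$ The color of $(x,x')$ is determined by $Q,$ because $\ell_{QQ}$ is constant.

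Attach each other entry $y$ to whichever of $x,x'$ gives the color of smaller size, breaking ties arbitrarily. List the entries attached to $x,$ then $x,$ then $x',$ then the entries attached to $x'.$ Let $G$ consist of the attachments and all pairs that avoid $x$ and $x'.$ There are $O(1)$ possibilities for this reordering and for $G.$ By Proposition~\ref{prop_count}(b), there are $O(r^{-m}\delta^{-mi})$ $G$-patterns in total.

Suppose $y\in Q'$ is attached to $x.$ The colors of $(y,x)$ and $(y,x')$ both begin with a dyadic interval containing the same number $\ell_{Q'Q}(y).$ The interval for $(y,x')$ is at least as long, so it is one of the $O(\log(2/\delta))$ ancestors of length $O(1)$ of the interval for $(y,x).$ By~\eqref{eqn_two}, its partner has two possible values. The same holds with $x$ and $x'$ exchanged. So each $G$-pattern extends to $O(\log^{i-1}(2/\delta))$ patterns with these attachments.
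\end{proof}

\begin{Lemma}\label{lemma_transversal}
If $\x=\x_n$ is a sample from a regular measure, then for each $\rho,$
\[\E\dim H_i(L_{2\rho},L_\rho)\leq Cr^{-m}\delta^{-mi}\log^{mi}(n+2).\]
\end{Lemma}
\begin{proof}
The complex $L_\rho$ contains the $(i-1)$-skeleton of $K.$ So the relative group is spanned by the classes of the $i$-simplices $\sigma\in L_{2\rho}$ whose vertices lie in distinct $\rho$-cubes.

Suppose two such simplices $\sigma,\sigma'$ differ by exchanging one vertex for another in the same $\rho$-cube. These two vertices are adjacent, so $\sigma\cup\sigma'$ is a simplex of $L_{2\rho}.$ Its facets other than $\sigma$ and $\sigma'$ lie in $L_\rho.$ Hence $[\sigma]=\pm[\sigma'].$

Label the vertices of $\sigma$ as $y_0,\ldots,y_i.$ If $\rho<1,$ do this so that $y_0$ and $y_1$ share a $2\rho$-cube. Then for every $\rho,$ including $\rho=1,$ the point $y_1$ leaves $O(1)$ possibilities for the $\rho$-cube $A$ of $y_0.$ Let $Q_v$ be the $\delta$-cube of $y_v,$ and let $P_1\times\cdots\times P_i$ be the set of tuples with the same pattern as $(y_1,\ldots,y_i).$

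For $v=1,\ldots,i$ in turn, exchange $y_v$ for a vertex of the convex hull of $\x\cap P_v$ that minimizes the affine function $\ell_{Q_vQ_0}.$ The new point is adjacent to $y_0$ because this function has not increased. It is adjacent to the other vertices because the pattern has not changed. So these exchanges preserve $\pm[\sigma].$ Since $y_0$ may also be exchanged within $A,$ the class $\pm[\sigma]$ is determined by $A$ and the new points $y_1,\ldots,y_i.$ Therefore
\[\dim H_i(L_{2\rho},L_\rho)\leq C\sum_{P_1\times\cdots\times P_i}\;\prod_{v=1}^ih(P_v),\]
where $h(P_v)$ is the number of vertices of the convex hull of $\x\cap P_v,$ and the sum is over patterns of $i$-tuples with distinct $\delta$-cubes.

By Proposition~\ref{prop_count}(a), the sum has $O(r^{-m}\delta^{-mi})$ terms. The sets $P_v$ in a term are disjoint and nonrandom. Given the number of sample points in each, the variables $h(P_v)$ are independent. So by Lemma~\ref{lemma_hull} each term has expectation $O(\log^{mi}(n+2)).$
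\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(a)]
Since $N^i_\x(r,r+\epsilon)\leq N^i_\x(r+\epsilon/2,r+\epsilon),$ we may assume $r\geq\epsilon.$ We may also assume $r\leq\diam M.$ For fixed $k\geq2,$
\[r^{-m}\delta^{-mk}\asymp r^{m(k-2)/2}\epsilon^{-mk/2}=O(\epsilon^{-mk/2}).\]
So~\eqref{eqn_sandwich} and~\eqref{eqn_deterministic} give the bound for arbitrary $\x.$ Likewise, \eqref{eqn_sandwich}, \eqref{eqn_filtration}, and Lemmas~\ref{lemma_repeated} and~\ref{lemma_transversal} give
\begin{equation}\label{eqn_withn}
\E\,N^i_{\x_n}(r,r+\epsilon)\leq C\epsilon^{-mi/2}\log^C(n/\epsilon).
\end{equation}
This suffices if $n\leq n_0=\lceil\epsilon^{-m-1}\rceil.$

Let $n>n_0.$ Except with probability $O(\epsilon^{-m}e^{-c/\epsilon}),$ the set $\x_{n_0}$ is $\epsilon/6$-dense in $M.$ In that case a nearest point map sends $R_r(\x_n)$ to $R_{r+\epsilon/3}(\x_{n_0}),$ and it is contiguous to the inclusion in $R_{r+\epsilon}(\x_n).$ Hence
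\[N^i_{\x_n}(r,r+\epsilon)\leq N^i_{\x_{n_0}}(r+\epsilon/3,r+2\epsilon/3),\]
and we apply~\eqref{eqn_withn} to the right side. On the exceptional event, use the bound for arbitrary $\x.$
\end{proof}

\subsection{General $m$-spaces}
The upper bound in Theorem~\ref{thm_lipschitz} is a variant of Goff's link argument~\cite{goff}, which we include for completeness.

Suppose the $n$ vertices of a flag complex are covered by $k$ cliques. Then $\dim H_q\leq kn^q.$ This is clear for $q=0.$ It follows in general by induction, since adding a vertex raises $\dim H_q$ by at most $\dim H_{q-1}$ of its link.

Build the Rips filtration of $\x$ by inserting edges in order of length. The number of $\PH_i$ intervals born at an edge is at most $\dim H_{i-2}$ of its link. An $m$-space is doubling, so the link of an edge of length $r$ is covered by $O(1)$ sets of diameter less than $r,$ and these are cliques. Hence $|\PH_i(\x)|=O(n^2\cdot n^{i-2})=O(n^i).$

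Apply this also to a $t/8$-net of $\x,$ which has $O(t^{-m})$ points. By stability, $\PH_i(\x)$ has $O(\min(n^i,t^{-mi}))$ intervals longer than $t.$ Integrating against $\alpha t^{\alpha-1}dt$ over $0<t\leq\diam M$ gives both upper bounds.

\section{Lower Bounds}\label{sec_lower}
We look for simplices that stay maximal while the scale increases by $\epsilon.$ Each carries a cocycle, and a single auxiliary simplex shows that these cocycles are independent. In the smooth case, the maximal simplices are nearly regular ones, as in~\cite{gj}.

\subsection{Maximal Simplices}
Pairing maximal simplices with cross-polytopes is a known device; see for example~\cite{av}.

\begin{Lemma}\label{lemma_maximal}
Let $r<r',$ and let $V_0,\ldots,V_i$ be disjoint subsets of $\x.$ Suppose that distinct points $h_0,\ldots,h_i\in\x$ outside these sets span a simplex of $R_r(\x),$ and that $h_j$ is within distance $r$ of every point of $V_l$ for $l\neq j.$ If $T$ simplices of $R_r(\x)$ consist of one vertex from each $V_j$ and are maximal in $R_{r'}(\x),$ then $N^i_\x(r,r')\geq T.$
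\end{Lemma}
\begin{proof}
For such a simplex $\sigma=\{y_0,\ldots,y_i\},$ the join of the pairs $\{y_j,h_j\}$ is an $i$-sphere in $R_r(\x).$ Its only facet avoiding all of the $h_j$ is $\sigma.$ The cochain dual to $\sigma$ is a cocycle of $R_{r'}(\x)$ because $\sigma$ is maximal. These $T$ cocycles pair with the $T$ spheres by an invertible diagonal matrix.
\end{proof}

\subsection{Nearly Regular Simplices}
Let $m\geq2$ and $2\leq i\leq m+1.$ Fix $u_0,\ldots,u_i\in S^m$ with $\ip{u_j}{u_l}=-1/i$ for $j\neq l.$ These vectors sum to zero, and any $i$ of them are linearly independent. Let $U_j$ be a sufficiently small fixed cap about $u_j.$ A tuple of points $y_j\in U_j,$ indexed by some or all of $0,\ldots,i,$ is \textbf{$\epsilon$-regular} if $|\ip{y_j}{y_l}+1/i|\leq\epsilon$ for $j\neq l.$ For small $\epsilon,$ put
\[q=\epsilon^{(m+i-1)/2}.\]

\begin{Lemma}\label{lemma_regular}
The following hold for any ordering of the indices.
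\begin{enumerate}
\item[(a)] If $(y_1,\ldots,y_i)$ is $\epsilon$-regular, the set of $w\in S^m$ with $\ip{w}{y_j}\leq-1/i+4\epsilon$ for $1\leq j\leq i$ has measure $O(q).$
\item[(b)] Given $k\leq i$ entries, the set of their completions to an $\epsilon$-regular $(i+1)$-tuple has measure $O\big(q\,\epsilon^{\binom i2-\binom k2}\big).$
\item[(c)] The set of $\epsilon$-regular $(i+1)$-tuples has measure $\asymp q\,\epsilon^{\binom i2}.$
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Let $v=-(y_1+\cdots+y_i),$ and let $\Pi$ be the span of $y_1,\ldots,y_i.$ Then $|v|=1+O(\epsilon)$ and $\ip{v}{y_j}=-1/i+O(\epsilon).$ The numbers $\ip{w}{y_j}+1/i$ are at most $4\epsilon,$ and their sum is $1-\ip wv\geq-C\epsilon.$ So each is $O(\epsilon).$ It follows that the projection of $w$ to $\Pi$ is $v+O(\epsilon),$ and the component orthogonal to $\Pi$ is $O(\sqrt\epsilon).$ Thus $w$ is confined to width $O(\epsilon)$ in $i-1$ tangent directions, and to width $O(\sqrt\epsilon)$ in the other $m+1-i.$ The product of these widths is $O(q).$

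(b) Add the entries one at a time. For $j\leq i,$ the $j$th entry satisfies $j-1$ constraints with uniformly independent differentials, so it ranges over a set of measure $O(\epsilon^{j-1}).$ Use (a) for the last entry.

(c) The map taking $(y_1,\ldots,y_i)$ to its $\binom i2$ inner products is a submersion at $(u_1,\ldots,u_i).$ So for fixed small $c,$ the $c\epsilon$-regular $i$-tuples close to this point have measure $\asymp\epsilon^{\binom i2}.$ For each of them, every point of the region about $v/|v|$ described in (a), with widths $c\epsilon$ and $c\sqrt\epsilon,$ is a completion. This gives the lower bound, and (b) gives the upper bound.
\end{proof}

\subsection{Proof of the Lower Bound}
\subsubsection{The Smooth Case}\label{sec_smooth_lower}
We give three manifolds $M.$ Each comes with embeddings $\psi_j:U_j\to M$ that have disjoint images and satisfy
\[|\psi_j(y)-\psi_l(y')|=g(\ip{y}{y'})\qquad\text{for }j\neq l,\]
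where $g$ is smooth near $-1/i$ and $\kappa=|g'(-1/i)|>0.$ Put
\[r_0=g(-1/i),\qquad r=r_0+2\kappa\epsilon,\qquad r'=r_0+3\kappa\epsilon.\]
We call the image in $M$ of an $\epsilon$-regular $(i+1)$-tuple a \textbf{good simplex}. For small $\epsilon$ it has diameter at most $r.$ In each case we check two properties.
\begin{enumerate}
\item[(P1)] The points of $M$ within distance $r'$ of every vertex of a given good simplex form a set of measure $O(q).$
\item[(P2)] There is an isometry $\iota$ of $M$ so that $\iota\psi_j(U_j)$ is disjoint from every $\psi_l(U_l),$ and for $l\neq j$ all distances between these two sets are less than $r_0.$
\end{enumerate}
Since the caps are small, it suffices to check (P2) at their centers.

\emph{General $i.$} Define $\psi_j(y)=(u_j,\frac1{2i}u_j\otimes y)$ for all $y\in S^m.$ Let $\iota$ change the sign of the first component, and let $M$ be the union of the $2i+2$ disjoint round spheres $\psi_j(S^m)$ and $\iota\psi_j(S^m).$ Here
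\[g(t)^2=2+\frac2i+\frac1{4i^2}\Big(2+\frac{2t}i\Big),\]
so $g$ is increasing and $2+2/i<r_0^2<4.$ For $l\neq j,$ squared distances between $\iota\psi_j(S^m)$ and $\psi_l(S^m)$ are at most $2-2/i+1/i^2.$ This gives (P2). Distances between $\iota\psi_j(S^m)$ and $\psi_j(S^m)$ are at least $2>r'.$ So a point as in (P1) is $\psi_j(w)$ for some $j$ and $w,$ with $\ip w{y_l}\leq-1/i+4\epsilon$ for all $l\neq j.$ Apply Lemma~\ref{lemma_regular}(a).

\emph{The sphere, $i=m+1.$} Let $M=S^m,$ $\psi_j(y)=y,$ and $g(t)=\sqrt{2-2t}.$ The antipodal map satisfies (P2). The Gram matrix of $u_1,\ldots,u_{m+1}$ is nondegenerate, so a good simplex is within $O(\epsilon)$ of an inscribed regular simplex $\Sigma$ with vertices $u_l'.$ A point $w$ as in (P1) has $\ip w{u_l'}\geq-1/i-C\epsilon$ for all $l.$ That is, it lies in $(1+Ci\epsilon)\Sigma.$ This set meets $S^m$ only within $O(\epsilon)$ of the vertices of $\Sigma.$ The intersection has measure $O(\epsilon^m)=O(q).$

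\emph{Projective space, $i=2.$} Let $M=\R P^m,$ $\psi_j(y)=y\otimes y,$ and $g(t)=\sqrt{2-2t^2}.$ Rotation by a right angle in the plane of the $u_j$ satisfies (P2). If $w\otimes w$ is as in (P1), then $|\ip w{y_l}|\geq1/2-4\epsilon$ for $l=0,1,2.$ Two of these inner products have the same sign, which we may take to be negative by replacing $w$ with $-w.$ Apply Lemma~\ref{lemma_regular}(a).

\begin{proof}[Proof of Theorem~\ref{thm_main}(b)]
Choose $\epsilon$ so that $nq=a,$ where $a>0$ is a small constant. Let $T$ be the number of good simplices in $\x_n.$ By Lemma~\ref{lemma_regular}(c),
\[\E T\asymp n^{i+1}q\,\epsilon^{\binom i2}=a^{i+1}\epsilon^{-mi/2}.\]
Tuples of sample points with no common index are independent. Sorting the other pairs of tuples by their number $k$ of common points and using Lemma~\ref{lemma_regular}(b), we get
\[\frac{\operatorname{Var}T}{(\E T)^2}\leq\frac1{\E T}+C\sum_{k=1}^in^{-k}\epsilon^{-\binom k2}=\frac1{\E T}+C\sum_{k=1}^ia^{-k}\epsilon^{k(m+i-k)/2}\longrightarrow0.\]
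So $T\geq\E T/2$ with probability tending to one. Since $\iota$ preserves the measure, with probability tending to one the sample also contains the image $\{h_0,\ldots,h_i\}$ under $\iota$ of some good simplex.

By (P1), the expected number of good simplices that are not maximal in $R_{r'}(\x_n)$ is at most $Cnq\,\E T=Ca\,\E T.$ By Markov's inequality, this number exceeds $\E T/4$ with probability at most $4Ca.$ Take $a$ so small that $4Ca<\beta/2.$ Lemma~\ref{lemma_maximal}, with $V_j=\x_n\cap\psi_j(U_j),$ now shows that
\[N^i_{\x_n}(r,r+\kappa\epsilon)\geq\E T/4\]
with probability at least $1-\beta$ for large $n.$ Set $r_n=r$ and $\epsilon_n=\kappa\epsilon.$
\end{proof}

Theorem~\ref{thm_sphere} follows from the two parts of Theorem~\ref{thm_main}. For its lower bounds, take the largest $n$ with $\epsilon_n\geq\epsilon.$

For higher degrees, take $k$ unit $m$-spheres in mutually orthogonal subspaces. At scales above $\sqrt2,$ the Rips complex of a sample is the join of the Rips complexes of its $k$ parts. The proof above applies to each part, with $r>\sqrt2.$ By the K\"unneth formula for joins, the ranks multiply. So in degree $i=k(m+2)-1$ we obtain at least $c\,\epsilon^{-km(m+1)/2}$ persistent classes with probability bounded away from zero. This is the bound stated after Theorem~\ref{thm_dim}.

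\begin{proof}[Proof of Corollary~\ref{cor_adams}]
If $3\leq i<D,$ let $M=S^{i-1}\subset\R^D.$ If $i=2,$ let $M=\R P^3,$ which lies in the $9$-dimensional affine space of symmetric $4\times4$ matrices of trace one. Let $\mu$ be the average of the uniform measures on $M$ and on a distant $D$-dimensional cube. Points of the cube are not joined to points of $M$ at scale $r',$ so the preceding proof applies to $\mu.$ For $\alpha=1,$ the exponent in~\eqref{eqn_rate} is at least $1$ in both cases. Hence $n^{-(D-1)/D}E_1^i(\x_n)\to\infty$ in probability.
\end{proof}

\subsubsection{The General Case}
A Lipschitz metric can encode an arbitrary multipartite graph at each scale. Gowers and Janzer~\cite{gj} proved that for every $n$ there is a graph on $n$ vertices with $n^{i-o(1)}$ cliques of size $i+1,$ in which each clique of size $i$ lies in at most one of them. Partition the vertices at random into $i+1$ parts and delete the edges within parts. In expectation, a constant fraction of the cliques survives. So there are $(i+1)$-partite graphs $\Gamma_k$ on $2^k$ vertices with the same two properties.

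\begin{proof}[Proof of the lower bound in Theorem~\ref{thm_lipschitz}]
Let $M$ be the disjoint union of Euclidean $m$-cubes $A_0,\ldots,A_i,A_0',\ldots,A_i'$ of diameter $1/10.$ For each $k\geq1$ and each vertex $v$ in the $j$th part of $\Gamma_k,$ choose an open ball $B_v\subset A_j$ of radius
\[\epsilon_k=c\,k^{-2}2^{-k/m}.\]
All of these balls can be made disjoint, by reserving for $\Gamma_k$ a subcube of side $\asymp k^{-2}.$ For $x\in B_v,$ let $\omega(x)$ be the distance from $x$ to the boundary of $B_v.$ For points in different cubes, define the symmetric function
\[d(x,y)=\begin{cases}
1-\min(\omega(x),\omega(y))&\text{if }x\in B_u,\ y\in B_v,\text{ and $uv$ is an edge of some }\Gamma_k,\\
9/10&\text{if }x\in A_j'\text{ and }y\in A_l\cup A_l'\text{ with }l\neq j,\\
1&\text{otherwise.}
\end{cases}\]
These distances lie in $[9/10,1],$ and on each cube they are $1$-Lipschitz in each variable. So together with the Euclidean distances within the cubes they define a metric, which is bi-Lipschitz to a disjoint union of cubes in $\R^m.$

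Given a large $n,$ let $k$ be the largest integer with $n\epsilon_k^m\geq1.$ Then $n\epsilon_k^m\asymp1$ and $2^k=n^{1-o(1)}.$ Fix a clique of size $i+1$ in $\Gamma_k.$ With probability at least $c,$ each of its balls contains exactly one sample point, that point has $\omega\geq\epsilon_k/2,$ and every $A_j'$ contains a sample point $h_j.$ The points in the balls then span a simplex at scale $r=1-\epsilon_k/2.$

This simplex is maximal at scale $r'=1-\epsilon_k/4.$ Indeed, a further vertex cannot lie in $A_j',$ which is at distance $1$ from $A_j.$ If it lies in $A_j,$ it is in a ball $B_v$ with $v$ adjacent to the $i$ vertices of the clique outside the $j$th part. Then $v$ is the remaining vertex of the clique, and $B_v$ contains no second point.

By Lemma~\ref{lemma_maximal}, $\E\,N^i_{\x_n}(r,r')\geq n^{i-o(1)}.$ Therefore
\[\E\,E_\alpha^i(\x_n)\geq(\epsilon_k/4)^\alpha\,n^{i-o(1)}=n^{i-\alpha/m-o(1)}.\qedhere\]
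\end{proof}

\end{document}
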